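\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ab}{G^{\mathrm{ab}}}

\title{Cycle types of orthomorphisms in arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uyesser proved that a large abelian group with an orthomorphism has one consisting of a fixed point and $k$-cycles, whenever $k\ge2$ divides $|G|-1$. We show that the group need not be abelian and that the cycles need not have equal length. Any list of lengths that are at least three and sum to $|G|-1$ can be prescribed. Cycles of length two can also be prescribed, up to a threshold governed by the number of involutions. This determines all cycle types for large groups of odd order. We also characterise the cycle types for abelian groups with $|2G|$ large.
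\end{abstract}

\section{Introduction}

A permutation $\phi$ of a finite group $G$ is an \textbf{orthomorphism} if the elements $x^{-1}\phi(x)$, $x\in G$, are all different. If $G$ has one, then the product of all its elements lies in the commutator subgroup $G'$. This is the \textbf{Hall--Paige condition}. It holds exactly when the Sylow $2$-subgroups are trivial or non-cyclic \cite{HP}. The conjecture of Hall and Paige that it is also sufficient was proved by Wilcox, Evans and Bray \cite{Wilcox,Evans,Bray}. For large groups there are proofs avoiding the classification of simple groups, due to Eberhard, Manners and Mrazovi\'c \cite{EMM} and to M\"uyesser and Pokrovskiy \cite{MP}.

An orthomorphism has exactly one fixed point, which a translation moves to the identity $e$. We study the lengths of the other cycles. The central conjecture dates from 1981.

\begin{conjecture}[Friedlander, Gordon and Tannenbaum \cite{FGT}]\label{conj}
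If an abelian group $G$ satisfies the Hall--Paige condition and $k\ge2$ divides $|G|-1$, then $G$ has an orthomorphism whose cycles, apart from the fixed point, all have length $k$.
\end{conjecture}

The case of a single cycle is known for all abelian groups \cite{AKP} and for all large groups \cite{MP}. See \cite{Cichacz} for further special cases. M\"uyesser \cite{M} proved Conjecture~\ref{conj} for all sufficiently large groups, and obtained certain mixtures of lengths as well. He posed two further problems. The first is the conjecture that commutativity can be dropped \cite[Section~7.1]{M}, which he observed to be true when $k$ is at least polylogarithmic in $|G|$. The second is to describe all cycle types that occur in abelian groups \cite[Section~7.2]{M}. He noted that a necessary condition is a partition of $G\setminus\{0\}$ into zero-sum sets of the given sizes.

Let $G$ have order $n$. A \textbf{type} is a list of integers, each at least $2$, with sum $n-1$. It is \textbf{realisable} if it is the list of lengths of the non-trivial cycles of an orthomorphism. We write $t$ for the number of terms equal to $2$, and $m=n-1-2t$ for the sum of the other terms. Let $I$ be the set of involutions of $G$, and let $\nu=n-1-|I|$. On a $2$-cycle, $x^{-1}\phi(x)$ takes two distinct and mutually inverse values. So every realisable type has $2t\le\nu$.

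\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. If $G$ is a group of order $n\ge K$ satisfying the Hall--Paige condition, then every type with
\[
2t\le\max\{\nu/K,\ \nu-K|I|\}
\]
is realisable.
\end{theorem}

\begin{corollary}
Let $G$ be a sufficiently large group satisfying the Hall--Paige condition.
\begin{enumerate}
\item Every type whose terms are all at least $3$ is realisable.
\item If $|G|$ is odd, then every type is realisable.
\end{enumerate}
In particular, the conclusion of Conjecture~\ref{conj} holds for $G$, whether or not $G$ is abelian.
\end{corollary}

This proves M\"uyesser's conjecture. For abelian groups we can usually close the gap between Theorem~\ref{thm:main} and the necessary condition. A \textbf{cycle-candidate} is a sequence of distinct elements whose non-empty partial sums are distinct and whose total is $0$.

\begin{theorem}\label{thm:abelian}
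There is an absolute constant $K'$ with the following property. Let $G$ be an abelian group satisfying the Hall--Paige condition, with $|2G|\ge K'$. A type is realisable if and only if $G\setminus\{0\}$ can be partitioned into cycle-candidates of the given lengths. If also $|I|\ge K'$, then the following are equivalent.
\begin{enumerate}
\item[(i)] The type is realisable.
\item[(ii)] $G\setminus\{0\}$ can be partitioned into zero-sum sets of the given sizes.
\item[(iii)] $2t\le\nu$, and if $2t=\nu-2$ then some term is at least $5$.
\end{enumerate}
\end{theorem}

\begin{remark}
The term $K|I|$ in Theorem~\ref{thm:main} is best possible up to the value of $K$. Theorem~\ref{thm:abelian} is false without a hypothesis on $2G$. Both examples are in Section~\ref{sec:concluding}.
\end{remark}

\begin{remark}
Condition (ii) was characterised for all large abelian groups in \cite{MP}. The new content of Theorem~\ref{thm:abelian} is the existence of the orthomorphism.
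\end{remark}

\section{Main theorem and overview of the proof}

\subsection{Definitions}

Colour the edge $(x,y)$ of the complete loopless digraph on $G$ by $x^{-1}y$. Left translations preserve colours. We regard the vertices and the colours as two disjoint copies of $G$. These are the two \textbf{classes}, and their members are \textbf{resources}. A \textbf{pair} is a set of colours $\{c,c^{-1}\}$ with $c\ne c^{-1}$. A member of a set $C$ of colours is \textbf{unpaired} if it lies in no pair contained in $C$.

Throughout, $F$ is a disjoint union of directed cycles, and sometimes paths. Its vertices are called \textbf{positions}, and $|F|$ is their number. Cycles of length at least $3$ are \textbf{long}. An \textbf{embedding} of $F$ is an injection from its positions to $G$ under which the edges receive distinct colours. A \textbf{partial embedding} is an embedding of an induced subgraph. A type is realisable exactly when the union of cycles of the given lengths has an embedding. The one unused vertex is then the fixed point.

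Sums of group elements are taken in $\ab=G/G'$ or in $G/G^2$, where $G^2\supseteq G'$ is the subgroup generated by the squares. The colours along any closed walk sum to $0$ in $\ab$. For a set $X$ of resources, let $\chi(X)\in G/G^2$ be the sum of the vertices in $X$ and of one colour from each pair contained in $X$. The resources of a $2$-cycle have $\chi=0$. For an embedding $\psi$ we write $\chi(\psi)$ for the value on the resources it uses. Let $\chi_0$ be the value on the set of all resources.

We fix $\beta=10^{-5}$ and constants
\[
1/K\ll 1/L\ll\eta\ll\eps\ll\delta=10^{-4},
\]
each small enough in terms of those to its right. We assume $n\ge K$. Implicit constants are absolute unless stated otherwise.

\subsection{The main theorem modulo three key results}

The first two results allow an arbitrary small proportion of the resources to be deleted.

\begin{theorem}\label{thm:long}
Let $V$ be a set of vertices and $C$ a set of non-identity colours, with $|V|=|C|\ge(1-\eps)n$ and $\sum C=0$ in $\ab$. Let $F$ be a union of cycles with $|F|=|V|$, having $t$ cycles of length $2$ and $m$ positions on long cycles. Suppose that $t=0$, or that $t,m\ge\eta n$ and $C$ has at most $\eps m$ unpaired colours. Then $F$ has an embedding using exactly $V$ and $C$.
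\end{theorem}

\begin{theorem}\label{thm:short}
Let $V$ be a set of vertices and $C$ a union of pairs, with $|V|=|C|\ge(1-\eps)n$ and $\chi(V\sqcup C)=0$. Then the union of $|V|/2$ cycles of length $2$ has an embedding using exactly $V$ and $C$.
\end{theorem}

A \textbf{foundation} for a type consists of an embedding $\psi$ of its long cycles and an unused vertex $v$, subject to two conditions. The colour set of $\psi$ contains $I$ and is closed under inversion, and $v=\chi_0+\chi(\psi)$ in $G/G^2$. Applying Theorem~\ref{thm:short} to the other vertices and the unused non-identity colours gives the following.

\begin{observation}\label{obs:found}
A type with $m\le\eta n$ is realisable if it has a foundation.
\end{observation}

\begin{lemma}\label{lem:found}
If $G$ satisfies the Hall--Paige condition, then every type with $L|I|\le m\le\eta n$ has a foundation.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
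Suppose first that $t\le\eta n$. As $2t\le\nu$, we can choose $t$ pairs and place them greedily on disjoint $2$-cycles avoiding the vertex $e$. The unused non-identity colours sum to $0$ in $\ab$. So Theorem~\ref{thm:long} embeds the long cycles using the remaining non-identity resources.

If $t>\eta n$, then $2t>\nu/K$, so the hypothesis gives $m\ge K|I|$. If $m\ge\eta n$, apply Theorem~\ref{thm:long} with $V=C=G\setminus\{e\}$, whose unpaired colours are the involutions. Otherwise apply Lemma~\ref{lem:found} and Observation~\ref{obs:found}.
\end{proof}

\subsection{Overview of the proof}

Theorems~\ref{thm:long} and~\ref{thm:short} follow the outline of \cite{M,MP}. We set aside an absorber, embed almost everything by a nibble, and cover the leftover using the flexible part of the absorber.

The gadgets of \cite{M} depend on the cycle length and use commutativity. Our gadgets for long cycles use only one operation: moving a vertex while its two neighbours stay fixed. This makes sense on any long cycle in any group. Six such operations replace colours $a,a'd$ by $ad,a'$ and change nothing else. From this we build a switcher between any two small sets of colours with the same size and the same sum in $\ab$. Describing gadgets by words in random variables, and cancelling commutators one at a time, are ideas from \cite{MP}.

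The switchers are assembled in the spirit of Montgomery's distributive absorption \cite{Mont}. Our template is a sorting network, a device used for linking paths in \cite{MP}. To accept every subset with the correct sum, the absorber adds up its input in binary. The addition structure in \cite{MontRBS} serves a related purpose.

Our absorber is chosen greedily, so removing it damages regularity. We restore regularity by reweighting, as in the boosting method of Glock, K\"uhn, Lo and Osthus \cite{GKLO}.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} collects tools, and Section~\ref{sec:nibble} contains the nibble. Section~\ref{sec:abs} constructs the absorber and proves Theorems~\ref{thm:long} and~\ref{thm:short}. Section~\ref{sec:many} proves Lemma~\ref{lem:found} and Theorem~\ref{thm:abelian}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}

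We use Chernoff's bound and the following standard consequence of Azuma's inequality. Let $X$ depend on a uniformly random permutation of at most $n$ objects and on at most $n$ further independent variables. If a transposition, or a change of one variable, alters $X$ by at most $a$, then $\PP(|X-\E X|>s)\le2\exp(-s^2/4na^2)$.

The next statement is the main theorem of \cite{EGJ}, specialised to one constant weight function. We call the vertices of hypergraphs \textbf{nodes}.

\begin{theorem}[Ehard, Glock and Joos]\label{thm:egj}
Let $\zeta=1/12100$ and let $\Delta$ be large. An $11$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and $N$ edges, where $\Delta^{3/2}\le N\le\exp(\Delta^{\zeta^2})$, has a matching of size at least $(1-\Delta^{-\zeta})N/\Delta$.
\end{theorem}

\begin{corollary}\label{cor:nibble}
Consider a hypergraph on at most $4n$ nodes, possibly with repeated edges, whose edges have between $2$ and $10$ nodes and carry non-negative weights of total $X$. Suppose that the edges through any one node weigh at most $1+n^{-1/3}$ in total, and those through any two nodes weigh at most $n^{-1/2}$. Then there is a matching of size at least $X-O(n^{1-\zeta/2})$.
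\end{corollary}

\begin{proof}
We may assume $X\ge n^{2/3}$. Keep each edge independently with probability $n^{1/2}$ times its weight. With high probability the degrees are at most $\Delta=n^{1/2}+n^{1/3}$, the codegrees are at most $\log^2n$, and at least $n^{1/2}X-n$ edges remain. Pad each edge to size $11$ with new nodes and apply Theorem~\ref{thm:egj}.
\end{proof}

\begin{lemma}\label{lem:boost}
Let $X_1,\dots,X_r$, with $r\le10$, be random variables on a finite probability space, and let $\gamma>0$ be sufficiently small. Let $B_j$ be a set of possible values of $X_j$ with $\PP(X_j\notin B_j)\le\gamma$, and let $\mu_j$ be the law of $X_j$ given $X_j\in B_j$. Suppose that for all $i\ne j$ and $v\in B_j$, the law of $X_i$ given $X_j=v$ is within total variation distance $\gamma$ of $\mu_i$. Then there is a probability measure $\PP'\le2\PP$ under which each $X_j$ has law $\mu_j$.
\end{lemma}

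\begin{proof}
Let $E$ be the event that $X_j\in B_j$ for all $j$. It has probability at least $1-10\gamma$, also conditionally on $X_j=v$ for any $v\in B_j$. For a function $w$ that vanishes outside $E$ and has $\E w=1$, put
\[
f_j(v)=1-\PP(X_j\in B_j)\,\E[w\mid X_j=v]\qquad(v\in B_j),
\]
and let $\|f\|=\max_{j,v}|f_j(v)|$. Each $f_j$ has mean zero under $\mu_j$. Start with $w=1_E/\PP(E)$, for which $\|f\|=O(\gamma)$.

Given $w$, let $g=1_E\sum_if_i(X_i)$. The hypothesis gives $\E[g\mid X_j=v]=f_j(v)+O(\gamma\|f\|)$, and hence $\E g=O(\gamma\|f\|)$. Replace $w$ by $w+g-(\E g)1_E/\PP(E)$. This changes $w$ pointwise by $O(\|f\|)$, and the new error is $O(\gamma\|f\|)\le\|f\|/2$. The iteration therefore converges to some $w=(1+O(\gamma))1_E$ with $f=0$. Take $\PP'=w\PP$.
\end{proof}

\subsection{Group theoretic tools}

\begin{lemma}\label{lem:extend}
For distinct $x,z\in G$, there are at least $n/7$ elements $y$ for which $x^{-1}y$ and $y^{-1}z$ are neither equal nor mutually inverse.
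\end{lemma}

\begin{proof}
They are never mutually inverse, and they are equal exactly when $x^{-1}y$ is a square root of $c=x^{-1}z\ne e$. Suppose that $c$ has more than $6n/7$ square roots. A random choice gives $u,v,w$ such that $u,v,w,uv,uw,vw,uvw$ all square to $c$. If $a^2=(ab)^2$, then $a^{-1}ba=b^{-1}$. So conjugation by $u$ inverts $v$, $w$ and $vw$, which forces $v$ and $w$ to commute. Then $c=(vw)^2=c^2$, a contradiction.
\end{proof}

Thus a partial embedding can be extended to one more position of a long cycle while avoiding any $n/20$ resources. Take $x,z$ to be the images of the two neighbours, or arbitrary substitutes for neighbours not yet embedded. Each forbidden resource excludes at most two values of $y$. We call this \textbf{greedy extension}.

A list of group elements is \textbf{$\ell$-balanced} if its product is a product of at most $\ell$ commutators. Moving one term multiplies the product by a commutator. So reordering a list of length $k$ increases $\ell$ by at most $k$.

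\begin{lemma}\label{lem:comm}
\begin{enumerate}
\item[(a)] (Gallagher \cite{Gal}) A list whose product lies in $G'$ is $O(\log n)$-balanced.
\item[(b)] If $G$ satisfies the Hall--Paige condition, then $I$, in any order, is $O(|I|)$-balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Frobenius's formula, the number of ways to write $g\in G'$ as a product of $\ell$ commutators is $n^{2\ell-1}\sum_\xi\xi(g)/\xi(1)^{2\ell-1}$, summed over the irreducible characters. The linear characters contribute at least $1$ to the sum. The others contribute at most $4^{-\ell}n$ in absolute value.

(b) We may assume that a Sylow $2$-subgroup $P$ is non-cyclic. It acts on $I$ by conjugation. The non-trivial orbits have even size, and a product of two conjugate involutions is a commutator. The fixed points are the involutions of $Z(P)$. If there are several, their product is $e$. If there is only one, say $z$, then $Z(P)$ is cyclic and $P$ is non-abelian. Choose $a\notin Z(P)$ in the second centre of $P$. Then $b\mapsto[a,b]$ is a non-trivial homomorphism $P\to Z(P)$, so $z$ is a commutator.
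\end{proof}

We will also need room for gadgets inside $F$. A family of triples of consecutive positions is \textbf{spaced} if the triples are disjoint, no edge joins two of them, and none contains an end of a path.

\begin{observation}\label{obs:spaced}
A union $F$ of long cycles and $k$ paths contains at least $|F|/7-k$ spaced triples.
\end{observation}

Indeed, a triangle contains one, a longer cycle with $a$ positions contains $\lfloor a/4\rfloor$, and a path with $a$ positions contains $\lfloor(a-1)/4\rfloor$.

\section{Nibble with arbitrary cycle lengths}\label{sec:nibble}

\begin{lemma}\label{lem:nibble}
Let $V$ be a set of vertices, $C$ a set of non-identity colours, and $F$ a union of cycles, with $|V|=|C|=|F|\ge(1-2\eps)n$. Let $F$ have $t$ cycles of length $2$ and $m$ positions on long cycles. Suppose that each of $t,m$ is zero or at least $\eta n/2$. If $t>0$, suppose also that $C$ has at most $2\eps m$ unpaired colours. Then $F$ has a partial embedding using only resources from $V\sqcup C$ that omits at most $n^{1-\beta}$ positions and contains both or neither position of each $2$-cycle.
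\end{lemma}

\begin{proof}
In this proof, constants in $O(1)$, $O(n)$ and $O(n^{-j})$ may depend on $\eta$. Put $n_1=|V|$. Choose \textbf{anchors} on each long cycle that cut it into \textbf{segments} of $3$, $4$ or $5$ edges. A cycle of length at most $5$ has one anchor and forms a single \textbf{closed} segment. There are $M$ anchors and $M$ segments, where $m/5\le M\le m/3$. The segments and the $2$-cycles are called \textbf{tasks}.

Let $C^\circ$ be the set of unpaired colours. Put $\theta=2t/|C\setminus C^\circ|$, with $\theta=0$ if $t=0$. We define \textbf{items}, each with a \textbf{quota} $q$:
\begin{itemize}
\item the vertices of $V$, with quota $1-M/n_1$;
\item if $m>0$, the colours of $C$, with quota $1$ on $C^\circ$ and $1-\theta$ elsewhere;
\item if $t>0$, the pairs in $C$, with quota $\theta$.
\end{itemize}
All quotas lie in $[\eta/4,1]$. A \textbf{walk} for a segment with $k$ edges is a sequence of vertices $y_0,\dots,y_k$, with $y_k=y_0$ if the segment is closed. Its items are $y_1,\dots,y_{k-1}$ and the colours $c_j=y_{j-1}^{-1}y_j$. A walk for a $2$-cycle is a sequence $y_0,y_1$. Its items are these two vertices and the pair containing $y_0^{-1}y_1$.

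\medskip\noindent\textbf{Step 1: a fractional solution.}
Suppose $m>0$. Put $\kappa=\theta|C^\circ|/M\le10\eps$. Let $\rho$ be the law of a colour chosen uniformly from $C^\circ$ with probability $\kappa$, and uniformly from $C$ otherwise. For a segment, choose the free vertices other than $y_2$ independently and uniformly from $G$. Choose $c_2$ independently according to $\rho$, and set $y_2=y_1c_2$.

Consider the following at most ten variables: the anchor data ($y_0$ if the segment is closed, and $(y_0,y_k)$ otherwise), the interior vertices, and the colours. Given $c_2$, each other variable is uniform on $G$ or on $G\times G$. So conditioning on one of them leaves the law of $c_2$ unchanged. Now $\rho$ is within $O(\eps)$ of the uniform law on $G$, and if it were uniform, all the variables would be pairwise independent and uniform. Hence Lemma~\ref{lem:boost} applies with $\gamma=O(\eps)$. It gives a law $P_s$ on walks for the segment $s$ under which
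\begin{itemize}
\item the anchor data is uniform on $V$ or on $V\times V$;
\item each interior vertex is uniform on $V$;
\item $c_2$ has law $\rho$, and each other colour is uniform on $C$.
\end{itemize}
For a $2$-cycle $s$, apply Lemma~\ref{lem:boost} to $y_0,y_1,y_0^{-1}y_1$, with $y_0,y_1$ independent and uniform on $G$. It gives a law $P_s$ under which they are uniform on $V$, $V$ and $C\setminus C^\circ$ respectively.

Summed over all tasks, the expected number of uses of each item equals its quota. For colours this follows from $m-\kappa M=(1-\theta)n_1$ and $\kappa M=\theta|C^\circ|$. For vertices and pairs it is immediate.

Since $\max\rho=O(n^{-1})$, each $P_s$ is at most $O(1)$ times the uniform law on walks in $G$. Call a walk \textbf{proper} if its vertices at different positions are distinct and, for a segment, no two of its colours are equal or mutually inverse. By pairwise independence under the uniform law, a walk is proper with $P_s$-probability $1-O(n^{-1})$.

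\medskip\noindent\textbf{Step 2: fixing the anchors.}
Map the anchors into $V$ by a uniformly random injection $\pi$. A vertex is \textbf{available} if it is not in the image. Independently, make each pair in $C$ available with probability $\theta$. A colour is available unless it belongs to an available pair. So each item is available with probability equal to its quota.

Form a hypergraph whose nodes are the tasks and the available items. Let $w$ be a proper walk for a task $s$ that agrees with $\pi$ on anchors and whose items are all available. Add an edge consisting of $s$ and these items, with weight
\[
x(s,w)=P_s(w\mid\text{anchor data})\prod_{\text{items }\omega\text{ of }w}q(\omega)^{-1}.
\]
Otherwise put $x(s,w)=0$. Each proper walk has $\E x(s,w)=(1+O(n^{-1}))P_s(w)$. So the expected total weight is at least the number of tasks minus $O(1)$. By Step 1, the expected weight through an item, given that it is available, is at most $1+O(n^{-1})$. The same bound holds for a task, given the images of its anchors.

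\medskip\noindent\textbf{Step 3: concentration.}
For every $\pi$, even if all items are counted as available, the weight through any two nodes is $O(n^{-1})$. To see this, note that a walk with $j$ non-anchor vertices has weight $O(n^{-j})$. Prescribing one item leaves $O(n^{j-1})$ walks for a given task. Prescribing two leaves $O(n^{j-2})$ walks, unless they occur as an interior vertex and the colour of its edge to an anchor. In that case they determine the image of the anchor, so only $O(1)$ tasks contribute.

Condition on a node being available, or on the images of its anchors if it is a task. A transposition then moves the anchors of at most four segments and changes the availability of at most two vertices. Changing the decision for one pair affects at most three items. Either change alters the weight through the node by $O(n^{-1})$. By Azuma's inequality, with probability at least $1-n^{-3}$ every node has weight at most $1+n^{-1/3}$. The total weight is always $O(n)$. So in some such outcome it is at least the number of tasks minus $O(1)$.

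Corollary~\ref{cor:nibble} now gives a matching that covers all but $O(n^{1-\zeta/2})$ tasks. Together with $\pi$ it defines the required partial embedding, as no two anchors are adjacent and $\zeta/2>\beta$.
\end{proof}

\section{Zero-sum absorption}\label{sec:abs}

\subsection{Finding gadgets}

Fix $g_0\in G$. We take $g_0=e$ everywhere except in the proof of Lemma~\ref{lem:found}. Two colours \textbf{clash} if they are equal or mutually inverse. Two vertices $y,y'$ \textbf{clash} if $y'\in\{y,g_0y,g_0^{-1}y\}$. An element $d\ne e$ is \textbf{tame} if each of the equations
\[
x^2=d,\qquad x^{-1}g_0x=d,\qquad x^{-1}g_0x=d^{-1}
\]
has at most $\delta n$ solutions. All other elements, including $e$, are \textbf{wild}. There are at most $1+3/\delta$ wild elements, and tameness is preserved by inversion and conjugation.

Our constructions are greedy. We keep a set $U$ of \textbf{forbidden} resources, which contains the wild colours and the resources given to us. Whenever we choose a resource, we add to $U$ everything that clashes with it. In all applications $U$ starts with $O(\eps n)$ members and $O(\eta n)$ resources are chosen, so $|U|\le\delta n$ throughout. A family of resources is \textbf{fresh} if it avoids $U$ and no two of its members clash.

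A \textbf{word} is a product of constants and of one or more distinct variables, each raised to the power $\pm1$.

\begin{lemma}\label{lem:words}
Consider at most $40$ resources given by words. Suppose that any two in the same class satisfy one of the following.
\begin{enumerate}
\item They involve different sets of variables.
\item After possibly inverting colours, they have the form $x\alpha,x\alpha'$, where $x$ is a variable or its inverse, $\alpha$ and $\alpha'$ do not involve that variable, and $\alpha^{-1}\alpha'$ is always tame.
\end{enumerate}
Then the variables can be chosen so that the resources are fresh.
\end{lemma}

\begin{proof}
Choose the variables independently and uniformly. Each word is forbidden with probability at most $\delta$. In the first case, two words clash with probability at most $3/n$. In the second case, the colours $x\alpha,x\alpha'$ clash only if $(x\alpha)^2=\alpha'^{-1}\alpha$. As vertices they clash only if $x^{-1}g_0x=(\alpha'\alpha^{-1})^{\pm1}$. So they clash with probability at most $2\delta$. Finally, $40\delta+\binom{40}{2}2\delta<1$.
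\end{proof}

The words $x,y,(xy)^{-1}g$ show that three or more fresh resources can be chosen with any prescribed product.

We work in one of two modes.

\begin{description}
\item[Hinge mode.] A \textbf{site} is an ordered pair of vertices $(x,z)$, and a \textbf{state} is a vertex $y$. In this state the site uses the vertices $x,y,z$ and the colours $x^{-1}y,y^{-1}z,z^{-1}x$. Its \textbf{frame} consists of the vertices $x,z$ and the \textbf{closing colour} $z^{-1}x$. The \textbf{profile} of a set of resources records its number of vertices, its number of colours, and the sum of its colours in $\ab$. Profiles are defined only for sets without wild colours.
\item[Digon mode.] A site is a $2$-cycle, and a state is a choice of its two vertices $x,y$. It uses these vertices and the colour $x^{-1}y$, which we identify with its inverse. Here $g_0=e$ and all involutions are forbidden as colours. Profiles are defined only for sets of vertices, and record the size and the sum in $G/G^2$.
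\end{description}

A \textbf{gadget} is a collection of sites, and a \textbf{setting} gives each site a state. A gadget \textbf{offers} a family of multisets with \textbf{core} $P$ if, for each $S$ in the family, some setting uses exactly $P+S$, counted with multiplicity. The core always consists of freshly chosen resources, and the frames are disjoint subsets of it. The \textbf{size} of the gadget is $|P|$. A gadget offering $S$ and $T$ is a \textbf{switcher} $S\leftrightarrow T$.

We combine gadgets by taking disjoint unions. A fresh resource that is used exactly once in every relevant setting is then moved into the core.

\subsection{Switchers}

A \textbf{move} $a\to a'$ is an ordered pair of resources in the same class. Its \textbf{displacement} is $a^{-1}a'$. The move is \textbf{tame} if its displacement is tame and, in the case of colours, so are $a$ and $a'$. To \textbf{perform} some moves is to find a switcher between the multiset of their tails and the multiset of their heads. In the next two lemmas, moves are between colours in hinge mode and between vertices in digon mode.

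In hinge mode, let $H(y,a,b)$ denote the site $(ya^{-1},yb)$. Its closing colour is $(ab)^{-1}$. Apart from its frame, it uses
\begin{equation}\label{eq:hinge}
y,\ a,\ b\ \text{ in state }y,\qquad\text{and}\qquad yd,\ ad,\ d^{-1}b\ \text{ in state }yd.
\end{equation}

\begin{lemma}\label{lem:exchange}
Two disjoint tame moves with mutually inverse displacements can be performed by a gadget of size $O(1)$.
\end{lemma}

\begin{proof}
In hinge mode, let the moves be $a_0\to a_0d$ and $a_0'd\to a_0'$. Take variables $y_0,y_1,y_2,b_0,b_1,b_2,a_1,a_2$, put $a_1'=a_1$ and $a_2'=a_2$, and read indices modulo $3$. Use the six sites
\[
H(y_j,a_j,b_j),\qquad H(y_{j+1},a_j',b_{j+2})\qquad(j=0,1,2).
\]
In the first setting their states are $y_j$ and $y_{j+1}d$. In the second they are $y_jd$ and $y_{j+1}$. By \eqref{eq:hinge}, the first setting uses $a_0,a_0'd$ and the second uses $a_0d,a_0'$. Apart from these, both use exactly
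\begin{align*}
\text{the vertices}\quad&y_j,\ y_jd,\ y_ja_j^{-1},\ y_{j+1}a_j'^{-1},\ y_jb_j,\ y_{j+1}b_{j+2},\\
\text{the colours}\quad&a_1,\ a_1d,\ a_2,\ a_2d,\ b_j,\ d^{-1}b_j,\ (a_jb_j)^{-1},\ (a_j'b_{j+2})^{-1}.
\end{align*}
Two of these $34$ words in the same class have the same variables only if they contain a single variable. They then have the second form in Lemma~\ref{lem:words}, where $\alpha^{-1}\alpha'$ or its inverse is one of the tame elements $d,a_0,a_0d,a_0',a_0'd$. So they can be made fresh.

In digon mode, let the moves be $y\to yd$ and $y'd\to y'$, where $y\ne y'$, and take a variable $a$. Use two sites. Their states are $\{ya^{-1},y\}$ and $\{y'a^{-1},y'd\}$ in the first setting, and $\{ya^{-1},yd\}$ and $\{y'a^{-1},y'\}$ in the second. The core consists of the vertices $ya^{-1},y'a^{-1}$ and the colours $a,ad$. The two vertices are always distinct, so the argument of Lemma~\ref{lem:words} makes the core fresh.
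\end{proof}

\begin{lemma}\label{lem:balanced}
Any $k\ge2$ tame moves whose displacements are $\ell$-balanced can be performed by a gadget of size $O(k+\ell)$.
\end{lemma}

\begin{proof}
Every element is a product of two tame elements. So each commutator is a product of eight tame elements, forming four mutually inverse couples. We can therefore extend the displacements $d_1,\dots,d_k$ to a list $d_1,\dots,d_N$ of tame elements with product $e$, where $N\le k+8\ell$ and the new terms form mutually inverse couples. Put $w_j=d_1\cdots d_j$, so that $w_0=w_N=e$. Choose $r$ such that every $r^{-1}w_j$ is tame. This excludes at most $N(1+3/\delta)<n$ values.

For each $j\in\{1,\dots,N\}$, use Lemma~\ref{lem:words} to choose fresh resources $x_jr,\ x_jw_j,\ x_jw_{j-1}$. Consider the triangle of tame moves
\[
x_jr\to x_jw_j\to x_jw_{j-1}\to x_jr,
\]
with displacements $r^{-1}w_j$, $d_j^{-1}$ and $w_{j-1}^{-1}r$. Match the first move of triangle $j$ with the third move of triangle $j+1$, cyclically. For $j\le k$, match the second move of triangle $j$ with the $j$th given move. Match the remaining second moves according to the couples.

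Matched moves are disjoint and have mutually inverse displacements, so Lemma~\ref{lem:exchange} performs them. Each resource in a triangle occurs once as a tail and once as a head, and so joins the core.
\end{proof}

\begin{lemma}\label{lem:switch}
If $S$ and $T$ have the same profile, then there is a switcher $S\leftrightarrow T$ of size $O(|S|+\log n)$. In hinge mode, the size is $O(|S|+\ell)$ if the colours of $T$ and the inverses of the colours of $S$ together form an $\ell$-balanced list.
\end{lemma}

\begin{proof}
Any move $s\to s'$ between vertices, or between tame colours, splits into two tame moves $s\to r\to s'$ through a fresh resource $r$, which then joins the core.

In hinge mode, match $S$ with $T$ within each class and split the resulting moves. Lemmas~\ref{lem:balanced} and~\ref{lem:comm}(a) perform the colour moves. For a tame vertex move $y\to yd$, use Lemma~\ref{lem:words} to choose $a,b$ so that the frame of $H(y,a,b)$ and the colours $a,ad,b,d^{-1}b$ are fresh. By \eqref{eq:hinge}, this site performs $y\to yd$, $a\to ad$ and $b\to d^{-1}b$. The moves $ad\to a$ and $d^{-1}b\to b$ have displacements $d^{-1}$ and $b^{-1}db$, whose product is a commutator. Performing them by Lemma~\ref{lem:balanced} leaves just $y\to yd$, with a gadget of size $O(1)$.

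In digon mode, $\sum T-\sum S=2g_1+2g_2$ in $\ab$ for some tame $g_1,g_2$. For each $g\in\{g_1,g_2\}$ take variables $a,x,x'$ and put $b=ag$. Use two sites, with states $\{x,xa\},\{x',x'b^{-1}\}$ in one setting and $\{x,xb\},\{x',x'a^{-1}\}$ in the other. Both settings use the colours $a,b$, and Lemma~\ref{lem:words} makes all the resources fresh. The two settings differ in vertex sum by $2g$ in $\ab$.

These four sites form a switcher $S'\leftrightarrow T'$ with $\sum T'-\sum S'=\sum T-\sum S$ in $\ab$. Matching, splitting and Lemmas~\ref{lem:balanced} and~\ref{lem:comm}(a) give a switcher $S+T'\leftrightarrow T+S'$. In the union of the two switchers, $S'$ and $T'$ join the core.
\end{proof}

\subsection{Putting the gadgets together}

\begin{lemma}\label{lem:choice}
Let $S_1,\dots,S_6$ be sets of at most $8$ resources, all with the same profile. Some gadget of size $O(\log n)$ offers all six.
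\end{lemma}

\begin{proof}
Choose twelve sites with six states each. In hinge mode a site $(x,z)$ has states $y_1,\dots,y_6$, and in digon mode it has states $\{x_j,x_jc\}$ for $1\le j\le6$. All letters here are variables, so Lemma~\ref{lem:words} makes everything fresh, one site at a time.

Let $E_j$ be the set of resources used when all twelve sites are in state $j$, apart from the frames or the colours $c$. The sets $E_j$ are disjoint and have the same profile. They have $12$ vertices and $24$ colours in hinge mode, and $24$ vertices in digon mode. So there is a fresh set $Q$ such that $S_j+Q$ has this profile. Add switchers $E_j\leftrightarrow S_j+Q$ for all $j$.

To offer $S_j$, put the twelve sites in state $j$, set the $j$th switcher to $S_j+Q$, and set each other switcher to its $E_i$. This uses $Q$ and every $E_i$ exactly once.
\end{proof}

A \textbf{token} is a set of three or four resources in one class.

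\begin{lemma}\label{lem:sort}
Let $Y_1,\dots,Y_N$ be disjoint tokens with the same profile, where $N\ge2$, and let $0\le h\le N$. Some gadget of size $O(N\log^3n)$ offers every union of exactly $h$ of them.
\end{lemma}

\begin{proof}
Take a sorting network with $N$ inputs and $O(N\log^2N)$ comparators \cite{Batcher}. Label the input wires by $Y_1,\dots,Y_N$, and all other wires by fresh tokens of the same profile. Each comparator meets four wires. Give it a gadget from Lemma~\ref{lem:choice} that offers the union of any two of their tokens.

Given $h$ input tokens, feed $1$ into their wires and $0$ into the others, and run the network. Let each comparator use the tokens on its incoming wires that carry $1$ and on its outgoing wires that carry $0$. There are exactly two such wires. Every internal token is used exactly once, and an input token is used exactly when it was selected. The output tokens used depend only on $h$, because the output is sorted.
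\end{proof}

\begin{lemma}[Zero-sum absorption]\label{lem:absorb}
Let $Z$ be a set of resources in one class whose profile is defined, with $2\le|Z|\le n/\log^6n$, and let $Z_0\subseteq Z$. Some gadget of size $O(|Z|\log^5n)$ offers every subset of $Z$ that has the same profile as $Z_0$.
\end{lemma}

\begin{proof}
Let $A$ be the abelian group in which profiles record sums from $Z$. For vertices in hinge mode, $A$ is trivial. Write $A$ as a direct sum of non-trivial cyclic groups. For a summand of order $q$ with generator $g$, take the \textbf{digits} $g,2g,\dots,2^Jg$, where $J=\lfloor\log_2q\rfloor$. List all the digits as $d_1,\dots,d_r$, so $r=O(\log n)$. Every element of $A$ is the sum of a subset of the digits.

A \textbf{relation} is a vector $v\in\Z^r$ with $\sum v_jd_j=0$. Each summand has $J+1$ \textbf{basic} relations. In its own coordinates these are $2\mathbf e_j-\mathbf e_{j+1}$ for $0\le j<J$, and the binary expansion of $q$.

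We claim that a relation with entries at most $M$ in absolute value is an integer combination of basic relations, with coefficients at most $3M$ in absolute value. It suffices to treat one summand. There $\sum v_j2^j=uq$ with $|u|\le2M$. Subtracting $u$ times the binary expansion of $q$ leaves a vector $v'$ with $\sum v_j'2^j=0$ and $|v_j'|\le3M$. Then $v'=\sum_{j<J}u_j(2\mathbf e_j-\mathbf e_{j+1})$, where $u_j=2^{-j-1}\sum_{i\le j}v_i'2^i$ is an integer with $|u_j|\le3M$. This proves the claim.

We use tokens in the class of $Z$, of the following kinds. For $1\le j\le r$, kind $\mathbf t_j$ has size $3$ and sum $d_j$. Kind $\mathbf t_0$ has size $3$ and sum $0$, and kind $\mathbf t_*$ has size $4$ and sum $0$. For $v\in\Z^r$, define the formal combination $\hat v=\sum_jv_j(\mathbf t_j-\mathbf t_0)$. We build two families of switchers by Lemma~\ref{lem:switch}, giving each switcher its own fresh tokens.
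\begin{itemize}
\item For $z\in Z$, choose $v(z)\in\{0,1\}^r$ with $\sum v(z)_jd_j=z$ in $A$. Take tokens for the positive and negative parts of $\widehat{v(z)}+\mathbf t_*-\mathbf t_0$. Build a switcher between the positive tokens on one side, and $z$ with the negative tokens on the other.
\item For each basic relation $v$, build $6|Z|$ switchers between tokens for the positive part of $\hat v$ and tokens for its negative part.
\end{itemize}
In the \textbf{reference setting}, the switcher for $z$ uses $z$ exactly when $z\in Z_0$, and half of the switchers for each basic relation are on each side. For each kind, let $h$ be the number of its tokens left unused in this setting. Add a gadget from Lemma~\ref{lem:sort} that offers any $h$ tokens of that kind. There are $O(|Z|\log^2n)$ tokens, so the total size is as claimed.

Let $Z'\subseteq Z$ have the profile of $Z_0$. Reset the first family so that it uses exactly the members of $Z'$ from $Z$. As $|Z'|=|Z_0|$, the numbers of tokens used change by $\hat v$, where
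\[
v=\sum_{z\in Z_0}v(z)-\sum_{z\in Z'}v(z).
\]
This is a relation with entries at most $|Z|$ in absolute value. By the claim, we can cancel the change by flipping switchers in the second family. The gadgets from Lemma~\ref{lem:sort} then take the unused tokens. So every token is used exactly once.
\end{proof}

\subsection{Cover-down step: proofs of Theorems~\ref{thm:long} and~\ref{thm:short}}

In both proofs $p=n^{-10^{-6}}$, and all resources outside $V\sqcup C$ are forbidden. Note that $n^{1-\beta}=o(p^4n)$.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $R$ contain each vertex of $V$ and each tame colour of $C$ independently with probability $p$. We may fix $R$ so that it has between $pn/2$ and $2pn$ members in each class, and contains at least $p^3n/100$ disjoint sets of each of the following forms.
\begin{enumerate}
\item[(R1)] For any given vertices $x\ne z$, a vertex $y$ with two distinct colours $x^{-1}y$ and $y^{-1}z$.
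\item[(R2)] For any given $c\ne e$, two vertices $y,yc$.
\item[(R3)] If $t>0$, a pair.
\end{enumerate}
Indeed, in each case there are at least $n/8$ sets of eligible resources of this form, by Lemma~\ref{lem:extend} in the case of (R1). Each of them meets at most two others. So Chernoff's bound and a union bound apply.

Put $N=100\lceil n^{1-\beta}\rceil$, and obtain $R_0$ by deleting $N$ vertices and $N$ colours from $R$. Forbid $R$, and apply Lemma~\ref{lem:absorb} in hinge mode to each class of $R$. This gives a gadget with core $P$, where $|P|=o(n)$, that offers every subset of $R$ with the profile of $R_0$.

List the positions of the long cycles, one cycle after another and in cyclic order. Let $F_1$ be induced by the first $10|P|$ positions, $F_2$ by the next $N$, and $F_3$ by the rest of $F$. Each of these consists of cycles and at most two paths, and $F_3$ has at most one path.

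By Observation~\ref{obs:spaced}, we can place the sites on spaced triples of $F_1$, with the state in the middle. A site on a triangle uses its closing colour. For all other sites we release the closing colour. Extend greedily to the rest of $F_1$, avoiding $P\cup R$. We obtain a set $P'$ of size $o(n)$, disjoint from $R$, with the following property.
\begin{enumerate}
\item[$(*)$] For each $R'\subseteq R$ with the profile of $R_0$, some embedding of $F_1$ uses exactly $P'\cup R'$. These embeddings agree on the ends of the paths of $F_1$.
\end{enumerate}

Outside $P'\cup R$, the sets $V$ and $C$ each have $|F_3|+O(1)$ members. Close the path of $F_3$ into a cycle, or drop it if it has fewer than three positions. Discard $O(1)$ resources to equalise the sizes, and apply Lemma~\ref{lem:nibble}. Then remove the ends of the path from the partial embedding. No embedded position of $F_3$ is now adjacent to $F_1$ or $F_2$. At most $4n^{1-\beta}$ resources of $V\sqcup C$ outside $P'\cup R$ are left over.

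Assign the leftover resources to distinct spaced triples of $F_2$. Put each leftover vertex on a position of its triple. Put each leftover colour on an edge of its triple, using (R2). Embed the remaining $2$-cycles by (R3) and (R2). Embed the remaining positions outside $F_1$ one at a time by (R1). These steps take only $O(N)$ resources from $R$, so a choice is always available.

Let $R'$ be the unused part of $R$. The positions and edges outside $F_1$ use exactly the resources of $V\sqcup C$ outside $P'\cup R'$. By counting, $R'$ has as many vertices and as many colours as $R_0$. Now map $F_1$ using its embedding for $R_0$. The resulting map on $F$ need not be injective, but its colours sum to $0$ in $\ab$, since $F$ is a union of cycles. As $\sum C=0$, the colours of $R'$ and of $R_0$ have the same sum. So $(*)$ applies to $R'$ and completes the embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
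Let $W$ contain each vertex of $V$ with probability $p$, and let $Z$ contain each pair in $C$ with probability $p^3$, all independently. By Chernoff's bound we may assume the following.
\begin{itemize}
\item $pn/2\le|W|\le2pn$ and $|Z|\le2p^3n$.
\item For each $c\ne e$, the set $W$ contains $p^2n/10$ disjoint sets $\{y,yc\}$.
\item For each vertex $v$, at least $p^4n/10$ pairs in $Z$ have a member $c$ with $vc\in W$.
\end{itemize}
Choose $W_0\subseteq W$ of size $|W|-|Z|$. Forbid $W$ and $Z$, and apply Lemma~\ref{lem:absorb} to $W$ and $W_0$ in digon mode. Let $P$ be the core, now counting both colours of each pair. Since $P\cup W_0$ is covered by $2$-cycles, the sets $V$ and $C$ have equally many members outside $P\cup W\cup Z$. Apply Lemma~\ref{lem:nibble} to these, with $m=0$.

Cover each leftover vertex by a $2$-cycle that uses a pair from $Z$ and a vertex of $W$. Then place each leftover pair, and each unused pair of $Z$, on two vertices of $W$. There are $O(p^3n)$ such pairs, so both steps can be done greedily.

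Let $W'$ be the unused part of $W$. Everything in $V\sqcup C$ outside $P\cup W'$ is covered by $2$-cycles. So $P\cup W'$ has equally many vertices and colours, and $\chi(P\cup W')=0$. The same is true of $P\cup W_0$. Hence $W'$ has the profile of $W_0$, and the gadget covers $P\cup W'$.
\end{proof}

\section{The case of many $2$-cycles}\label{sec:many}

Call an embedding \textbf{symmetric} if its colour set is closed under inversion.

\subsection{Enlarging embeddings in abelian groups}

Let $G$ be abelian and let $H=\{x:2x=0\}$. Consider the following operations on a symmetric embedding. The letters $a,b,z,z_j$ denote independent uniformly random elements.
\begin{enumerate}
\item[(1)] Replace an edge $(x,y)$ by the path $x,\ x+a,\ y+a,\ y$.
\item[(2)] Add the cycle $z,\ z+a,\ z+a+b,\ z+b$.
\item[(3)] Add the triangles $z_1,\ z_1+a,\ z_1+b$ and $z_2,\ z_2-a,\ z_2-b$.
\item[(4)] Replace an edge $(x,y)$ whose colour $u$ is an involution by the path $x,\ x+a,\ y$, and add the triangle $z,\ z-a,\ z+u$.
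\item[(5)] Replace a cycle $x_1,x_2,x_3,x_4$ whose colours are involutions by the four triangles $z_j+a,\ z_j+x_j,\ z_j+x_{j+1}$, where $x_5=x_1$.
\end{enumerate}
Each operation keeps all the old colours. They add $1,2,3,2,4$ pairs respectively.

\begin{lemma}\label{lem:grow}
Suppose that $|H|\le\eta|G|$ and that the embedding has at most $\eta|G|$ positions. Each operation gives a symmetric embedding with probability $1-O(\eta)$, and changes $\chi$ by a uniformly random element of $G/2G$.
\end{lemma}

\begin{proof}
Each new resource is uniformly distributed, so it is already in use with probability at most $\eta$. A coincidence between two new resources is either impossible, or is a linear equation in which some random element has coefficient $\pm1$ or $\pm2$. So it has probability at most $|H|/|G|$. The change in $\chi$ contains $a$ with an odd coefficient in (1) and (2). In the other operations it contains $z$ or $z_1$ with coefficient $3$.
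\end{proof}

\subsection{Proof of Lemma~\ref{lem:found}}

Note that $m\equiv n-1\equiv|I|\pmod2$.

\medskip\noindent\textbf{Case 1: $m<L$.}
Then $I$ is empty, $n$ is odd and $m$ is even. If all abelian subgroups of a group have order at most $a$, then its order is bounded in terms of $a$. Indeed, each Sylow subgroup has a self-centralising normal abelian subgroup, and so has order at most $a\cdot a!$. Hence $G$ has an abelian subgroup of order at least $L/\eta$.

Inside this subgroup, build the long cycles by Lemma~\ref{lem:grow}, starting from the empty embedding. Create the even cycles by (2), create the odd cycles two at a time by (3), and lengthen them by (1). As $G/G^2$ is trivial, any unused vertex completes the foundation.

\medskip\noindent\textbf{Case 2: $m\ge L$.}
Let $F$ be the union of the long cycles, and fix $g_0\ne e$. We make almost half of $F$ a mirror image of the other half, and correct the remaining colours with one switcher. Forbid the colours in $I$, and reserve the vertex $v=e$, treating it as already chosen.

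\emph{Splitting $F$.} List the positions cycle by cycle, and set aside the first $\lceil\sqrt m\rceil$. Among the remaining cycles, match cycles of equal length as far as possible, putting one of each couple in $F_1$ and the other in $F_2$. At most $\sqrt{2m}$ cycles and one path remain. In each of these with at least ten positions, choose two disjoint non-adjacent subpaths of equal size that cover all but at most four positions and avoid the ends of the path. Put one in $F_1$ and the other in $F_2$.

Let $F_0$ consist of all other positions, so $\sqrt m\le|F_0|=O(\sqrt m)$. There are no edges between $F_1$ and $F_2$. Fix a bijection $u\mapsto\bar u$ from $F_1$ to $F_2$ that reverses edges. If $\psi(\bar u)=g_0\psi(u)$ at both ends of an edge of $F_1$, then this edge and its mirror image have mutually inverse colours.

\emph{Embedding $F_0$.} Give the ends $u$ of the paths of $F_1$ fresh vertices, and put $\psi(\bar u)=g_0\psi(u)$. Place each wild involution on an edge of its own spaced triple among the positions set aside. Extend greedily to $F_0$, using fresh colours.

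Let $D$ be the set of colours used so far. These are the colours of all edges outside $F_1\cup F_2$, so $|D|=O(\sqrt m)$ and $|D|\equiv m\pmod2$. For each path of $F_1$, with ends mapped to $x$ and $z$, adjoin $x^{-1}z$ and $z^{-1}x$ to $D$. Following the cycles of $F$, the enlarged list can be ordered to have product $e$. Hence $D$ is $O(\sqrt m)$-balanced.

The colours that must still be supplied are
\[
T=(I\setminus D)\cup(D\setminus I)^{-1}.
\]
They are tame, and $|T|$ is even and at least $6$. By Lemma~\ref{lem:comm}(b), $T$ is $O(|I|+\sqrt m)$-balanced.

\emph{The switcher.} Choose a fresh set $S^+$ of $|T|/2$ colours, with a sum in $G/G^2$ that we specify below. Put $S=S^+\cup(S^+)^{-1}$. Lemma~\ref{lem:switch}, in hinge mode, gives a switcher $S\leftrightarrow T$ of size $O(|I|+\sqrt m)$. This is at most $m/100$, since $m\ge L\max\{1,|I|\}$.

Place its sites on spaced triples of $F_1$, in the setting that uses $T$. On the mirror triples of $F_2$, place the setting that uses $S$, translated by $g_0$ and reversed. As before, closing colours are used only on triangles. Extend greedily to the rest of $F_1$ with fresh resources, putting $\psi(\bar u)=g_0\psi(u)$ each time.

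Let $Y$ be the set of colours on $F_1$ other than those in $T$. The colours on $F_2$ are $S\cup Y^{-1}$. The two settings use the same vertices, so $\psi(F_2)=g_0\psi(F_1)$ as sets. By freshness, $\psi$ is an embedding that avoids $v$. Its colour set
\[
D\cup T\cup S\cup Y\cup Y^{-1}
\]
contains $I$ and is closed under inversion.

\emph{The parity condition.} In $G/G^2$, the vertices of $F_1\cup F_2$ sum to $|F_1|g_0$. Also $\sum Y+\sum T$ is the sum of the images of the ends of the paths of $F_1$. Since
\[
\chi(\psi)=\sum\psi(F_0)+|F_1|g_0+\sum(D\setminus I)+\sum Y+\sum S^+,
\]
the value $\chi(\psi)-\sum S^+$ is known before $S^+$ is chosen. We choose $\sum S^+$ so that $\chi(\psi)=\chi_0$. Then $\psi$ and $v=e$ form a foundation. \qed

\subsection{Proof of Theorem~\ref{thm:abelian}}

Take $K'$ large in terms of $K$. Put $h=|H|=|I|+1=n/|2G|$. The colours of an orthomorphism give a partition into cycle-candidates, and such a partition gives (ii).

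Next we check that (ii) implies (iii). Parts of size $2$ are pairs, so $2t\le\nu$. If $2t=\nu-2$, the larger parts contain exactly two elements $\pm a$ outside $H$. Reducing modulo $H$ shows that they lie in the same part. The rest of that part is a non-empty zero-sum set of involutions, so it has at least three elements.

It remains to construct orthomorphisms. By Theorem~\ref{thm:main} we may assume $m<(K+1)h\le\eta n$. So it suffices to find a foundation.

Suppose that $h<K$ and that a partition into cycle-candidates is given. Then $m<K(K+1)$. We can translate the long candidates to be vertex-disjoint, and each coset of $2G$ contains an unused vertex. This gives a foundation.

Now suppose that $h\ge K$ and that (iii) holds. Write $m=h-1+2j$, so that $2t=\nu-2j$. Thus $j\ge0$, and if $j=1$ then some length is at least $5$. If $j>0$, we can undo one of the operations on the list of long cycle lengths while preserving this condition, as follows.
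\begin{itemize}
\item If $j=1$, or if $j\ge3$ and some length is at least $5$, undo (1).
\item Let $j=2$. If some length is $4$, undo (2). If some length is at least $7$, or two are at least $5$, undo (1). Otherwise, as $3\nmid h+3$, the lengths are one $5$ and some $3$s. Undo (4), replacing $5,3$ by $4$.
\item Let $j\ge3$, with all lengths equal to $3$ or $4$. If $j=3$, then $m\equiv1\pmod4$, so there are at least three $3$s, and we undo (3). If $j=4$, undo (2) if possible, and otherwise undo (5). If $j\ge5$, undo (2) or (3).
\end{itemize}
Repeating this, we reach a list with sum $h-1$ and all terms at least $3$. Operations (4) and (5) are undone only in the final step. By Theorem~\ref{thm:main} applied to $H$, the final list has an embedding on the vertices $H\setminus\{0\}$ with colour set $I$. Apply the operations to it using Lemma~\ref{lem:grow}. The result $\psi$ is a symmetric embedding of the long cycles that uses all of $I$.

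If $j>0$, choose $v$ uniformly from the coset $\chi_0+\chi(\psi)$ along with the last operation. By Lemma~\ref{lem:grow}, $v$ is uniform in $G$. So it is an old vertex with probability at most $\eta$, and a new vertex with probability at most $12/|2G|$. Some outcome is therefore a foundation.

If $j=0$, then $\chi(\psi)=0$, and we take $v=0$. We must check that $\chi_0=0$. The vertices sum to $0$ by the Hall--Paige condition. For $c\notin H$, the pairs in $(c+H)\cup(-c+H)$ have a system of representatives $c+H'$. Here $H'=H$ if $2c\notin H$, and otherwise $H'$ is a complement of $\langle2c\rangle$ in $H$. As $|H'|\ge4$, these representatives sum to $|H'|c\in2G$. \qed

\section{Concluding remarks}\label{sec:concluding}

\subsection{The number of $2$-cycles}

Let $G$ be the product of a dihedral group of order $4k$, where $k\ge2$, and any group of odd order. Then $G$ satisfies the Hall--Paige condition and $|I|=2k+1$. Its $2k$ reflections lie outside a subgroup of index two, so a triangle uses at most two of them as colours. A realisable type consisting of $2$s and $3$s therefore has $m\ge3k$, that is, $2t\le\nu-(|I|-3)/2$. So $K|I|$ cannot be replaced by $o(|I|)$ in Theorem~\ref{thm:main}, even for groups in which involutions are rare.

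\subsection{Zero-sum partitions are not always enough}

Let $G=\Z_4\times\Z_2^r$ with $r\ge1$, so that $|2G|=2$ and $H$ has index two. Consider the type with $n/4$ cycles of length $2$ and one cycle of length $n/2-1$. Identify $H$ with the additive group of a field, and let $\alpha$ be a primitive element. The cycle $1,\alpha,\alpha^2,\dots$ orders $H\setminus\{0\}$ as a cycle-candidate, and $G\setminus H$ splits into pairs. So the required partition into cycle-candidates exists.

The type is nevertheless not realisable. The $2$-cycles must use all colours outside $H$, so each has one vertex in each coset of $H$. This leaves $n/4$ vertices in each coset. But the long cycle has all its colours in $H$, so it lies in a single coset, and $n/2-1>n/4$.

\subsection{What remains open}

We have not determined the realisable types with $2t>\max\{\nu/K,\nu-K|I|\}$ in non-abelian groups of even order, or in abelian groups with $|2G|$ bounded. The examples above show that both cases involve further obstructions. We have also not addressed the sparse random subsets treated in \cite[Theorem~2.4]{M}. Finally, all our results require the group to be large, so Conjecture~\ref{conj} remains open for small groups.

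\begin{thebibliography}{99}
\small
\bibitem{AKP} B. Alspach, D. L. Kreher and A. Pastine, The Friedlander--Gordon--Miller conjecture is true, \emph{Australas. J. Combin.} 67 (2017), 11--24.
\bibitem{Batcher} K. E. Batcher, Sorting networks and their applications, \emph{Proc. AFIPS Spring Joint Computer Conference} (1968), 307--314.
\bibitem{Bray} J. N. Bray, Q. Cai, P. J. Cameron, P. Spiga and H. Zhang, The Hall--Paige conjecture, and synchronization for affine and diagonal groups, \emph{J. Algebra} 545 (2020), 27--42.
\bibitem{Cichacz} S. Cichacz, Disjoint zero-sum subsets in Abelian groups and its application -- survey, arXiv:2410.22245.
\bibitem{EMM} S. Eberhard, F. Manners and R. Mrazovi\'c, An asymptotic for the Hall--Paige conjecture, \emph{Adv. Math.} 404 (2022).
\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, \emph{Combin. Probab. Comput.} 29 (2020), 868--885.
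\bibitem{Evans} A. B. Evans, The admissibility of sporadic simple groups, \emph{J. Algebra} 321 (2009), 105--116.
\bibitem{FGT} R. J. Friedlander, B. Gordon and P. Tannenbaum, Partitions of groups and complete mappings, \emph{Pacific J. Math.} 92 (1981), 283--293.
\bibitem{Gal} P. X. Gallagher, The generation of the lower central series, \emph{Canad. J. Math.} 17 (1965), 405--410.
\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.} 284 (2023).
\bibitem{HP} M. Hall and L. J. Paige, Complete mappings of finite groups, \emph{Pacific J. Math.} 5 (1955), 541--549.
\bibitem{Mont} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019).
\bibitem{MontRBS} R. Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large even $n$, arXiv:2310.19779.
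\bibitem{M} A. M\"uyesser, Cycle type in Hall--Paige: a proof of the Friedlander--Gordon--Tannenbaum conjecture, arXiv:2303.16157.
\bibitem{MP} A. M\"uyesser and A. Pokrovskiy, A random Hall--Paige conjecture, \emph{Invent. Math.} 240 (2025), 779--867.
\bibitem{Wilcox} S. Wilcox, Reduction of the Hall--Paige conjecture to sporadic simple groups, \emph{J. Algebra} 321 (2009), 1407--1428.
\end{thebibliography}

\end{document}
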